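# A short proof of enhanced dissipation for three-dimensional compressible Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng, Zhang and Zi proved enhanced dissipation for the three-dimensional isentropic Navier–Stokes equations linearized at Couette flow. We give a short, self-contained proof of a stronger form of their theorem. At each frequency the density solves a damped oscillator equation, coupled to one heat equation. One substitution estimates the oscillator, Duhamel's formula estimates the heat equation, and Gronwall's inequality closes the coupling.

## 1. Introduction

On $\mathbb T\times\mathbb R\times\mathbb T$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, the linearization at density $1$ and velocity $(y,0,0)$ is

$$
\begin{aligned}
&\partial_tb+y\partial_xb+\operatorname{div}u=0,\\
&\partial_tu+y\partial_xu+u^2e_1+\varepsilon^{-2}\nabla b=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u .
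\end{aligned}\tag{1}
$$

Here $u=(u^1,u^2,u^3)$, and $\varepsilon>0$ is the Mach number. Put $\nu=\lambda+2\mu$ and assume

$$
0<\tfrac43\mu\le\nu\le1,\qquad \mu^{1/3}\nu\varepsilon^2\le1. \tag{H}
$$

The inequality $\frac43\mu\le\nu$ is the physical condition $2\mu+3\lambda\ge0$. We write $h_0$ for the $x$-average of $h$, $h_{\ne}=h-h_0$, and $\|\cdot\|$ for the $L^2$ norm. The initial data $(b_{\rm in},u_{\rm in})$ lie in $H^2$.

### Known results

The main theorem of Zeng, Zhang and Zi [ZZZ, Theorem 1.1] assumes (H) and also $\mu^{1/3}\varepsilon\le\frac14$. With $\mathcal H=\|(\Delta b_{\rm in},\Delta u_{\rm in})_{\ne}\|$, it states that

$$
\begin{aligned}
\|b_{\ne}(t)\|&\le C_\varepsilon\,\mu^{-1/6}e^{-\mu^{1/3}t/44}\,\mathcal H,&
\|u^1_{\ne}(t)\|&\le C_\varepsilon\, e^{-\mu^{1/3}t/88}\,\mathcal H,\\
\|u^2_{\ne}(t)\|&\le C_\varepsilon\,\mu^{-1/3}e^{-\mu^{1/3}t/88}\,\mathcal H,&
\|u^3_{\ne}(t)\|&\le C_\varepsilon\, e^{-\mu^{1/3}t/44}\,\mathcal H.
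\end{aligned}\tag{2}
$$

The two-dimensional case is due to Antonelli, Dolce and Marcati [ADM]. They also proved that the inviscid density generically grows like $t^{1/2}$. Nonlinear stability was later proved in two dimensions in [HLX, LWZ] and in three dimensions in [LWXZ]. The last paper bounds the amplification of $u^2_{\ne}$ by $\mu^{-1/6}$, for small $H^5$ data, $\varepsilon=1$ and comparable viscosities.

These works all use weighted energies built from time-dependent Fourier multipliers, following [BGM]. The proof of (2) in [ZZZ] has nine unknowns in three coupled systems and four multipliers. It uses two energy functionals, each with two kinds of cross terms, and a further weighted estimate for $u^1$. I know of no simpler earlier proof.

### The result

Set $\gamma=\frac12\mu^{1/3}$. In Sections 1–3, the constants in $\lesssim$ depend only on an upper bound for $\varepsilon$.

**Theorem 1.** *Assume* (H), *and let*

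$$
\mathcal N=\|(b_{\rm in}/\varepsilon,u_{\rm in})_{\ne}\|+\|(\Delta u^2_{\rm in}-\partial_y\operatorname{div}u_{\rm in})_{\ne}\| .
$$

*Then for all $t\ge0$,*

$$
\begin{aligned}
\|b_{\ne}(t)/\varepsilon\|+\|u^2_{\ne}(t)\|&\lesssim(1+t)^{1/2}e^{-\gamma t}\mathcal N,\\
\|u^1_{\ne}(t)\|+\|u^3_{\ne}(t)\|&\lesssim e^{-\gamma t}\mathcal N .
\end{aligned}
$$

This implies (2), because $\mathcal N\le C_\varepsilon\mathcal H$ and

$$
(1+t)^\sigma e^{-\gamma t}\le C_\sigma\,\mu^{-\sigma/3}e^{-\mu^{1/3}t/4}\qquad(\sigma\ge0). \tag{3}
$$

### What is new

The main contribution is the proof, which is complete in Section 2. It rests on two observations.

1. Multiplying the density by $e^{\gamma t}$ lowers the squared sound speed from $\varepsilon^{-2}$ to $\varepsilon^{-2}-\nu\gamma$, which is still positive. Its other effects are absorbed by viscosity or are integrable in time. After a Liouville–Green rescaling, the ordinary oscillator energy therefore gives both the growth $t^{1/2}$ and the exponential decay.
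2. The solenoidal velocity needs no energy estimate. Duhamel's formula bounds it by a running supremum of the density, and its feedback on the density has an integrable coefficient.

The proof also improves (2). It removes the hypothesis $\mu^{1/3}\varepsilon\le\frac14$ and replaces the rates $\frac1{44}$ and $\frac1{88}$ by $\frac14$. It gives the factor $\mu^{-1/6}$ for $u^2_{\ne}$ throughout the range (H), and it uses no derivative of $b_{\rm in}$.

Several ingredients are borrowed:

- The oscillator description of the inviscid problem goes back to [GL, CRS].
- The Liouville–Green factor is classical [O, Chapter 6]. It plays the role of the symmetrization in [ADM].
- The combination $q-k\beta$, used implicitly below, is the good unknown of [ZZZ], a linearized potential vorticity.
- The acoustic and vortical parts are also estimated separately in [LWZ], by energy methods.
- Our ratio $m$ is the stretching multiplier of [BGM, ADM, ZZZ] without its viscous cutoff. Here it is only a comparison function and is never differentiated.

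Sections 3 and 4 treat the two companion theorems of [ZZZ]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

### 2.1. The equations at one frequency

Fix $(k,\eta,l)\in\mathbb Z\times\mathbb R\times\mathbb Z$ with $k\neq0$, and set

$$
\zeta=\eta-kt,\qquad \xi=(k,\zeta,l),\qquad p=|\xi|^2,
$$

$$
\beta(t)=i\,\hat b(t,\xi(t)),\qquad v(t)=\hat u(t,\xi(t)).
$$

Then $\dot\xi=-ke_2$ and $\dot p=-2k\zeta$, and (1) becomes

$$
\dot\beta=\xi\cdot v,\qquad
\dot v=-v_2e_1-\mu pv-\big(\varepsilon^{-2}\beta+(\nu-\mu)\dot\beta\big)\xi. \tag{4}
$$

The shift $\eta\mapsto\eta-kt$ preserves measure. By Plancherel's theorem, it suffices to estimate (4) uniformly in $(k,\eta,l)$.

Write the Helmholtz decomposition as $v=\phi\xi+w$, where $\phi=\dot\beta/p$ and $\xi\cdot w=0$. Put $q=pw_2$ and $n=(-\zeta,k,0)/p$. Then

$$
\ddot\beta+\Big(\nu p-\frac{\dot p}{p}\Big)\dot\beta+\frac{p}{\varepsilon^2}\beta=-\frac{2kq}{p}, \tag{5}
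$$

$$
\dot q+\mu pq=k\dot\beta, \tag{6}
$$

$$
\dot w+\mu pw=n\dot\beta+\Big(\frac{2k\xi}{p}-e_1\Big)\frac qp. \tag{7}
$$

Indeed, (4) gives $\ddot\beta=-2kv_2-\nu p\dot\beta-\varepsilon^{-2}p\beta$, and $v_2=(\zeta\dot\beta+q)/p$. This is (5), which can also be written as $\dot\phi=-\varepsilon^{-2}\beta-\nu p\phi-2kw_2/p$. Inserting this in $\dot w=\dot v-\dot\phi\,\xi+k\phi e_2$ gives (7). The second component of (7), multiplied by $p$, is (6).

The pair (5)–(6) is closed. We measure the acoustic part by

$$
A=\Big(\frac{|\beta|^2}{\varepsilon^2}+\frac{|\dot\beta|^2}{p}\Big)^{1/2},
\qquad\text{so that}\qquad A^2+|w|^2=\frac{|\beta|^2}{\varepsilon^2}+|v|^2.
$$

### 2.2. Elementary facts about $p$

Let

$$
p_*(t)=\min_{0\le s\le t}p(s),\qquad m=p/p_* .
$$

The function $p_*$ is nonincreasing, and $1\le k^2+l^2\le p_*\le p(0)$. The ratio $m$ is nondecreasing: it equals $1$ while $p$ decreases, and afterwards $p_*$ is constant and $p$ increases.

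For $0\le s\le t$ we have $|\xi(t)|\le|\xi(s)|+|k|t\le(1+t)|\xi(s)|$. Hence

$$
1\le m\le\min\{p,(1+t)^2\}. \tag{8}
$$

We need two integrals. Since $p\ge(t-\eta/k)^2$,

$$
\int_0^\infty(3\gamma-\mu p)_+\,dt\le\int_{\mathbb R}(3\gamma-\mu s^2)_+\,ds=\sqrt6<3. \tag{9}
$$

Next, let $P=p_*(t)$. On $[0,t]$ we have $m\le p/P$ and $p\ge\max\{P,\zeta^2\}$, so

$$
\int_0^t\frac{m^{1/4}}{p}\,ds\le\frac{1}{|k|P^{1/4}}\int_{\mathbb R}\frac{d\zeta}{\max\{P,\zeta^2\}^{3/4}}=\frac{6}{|k|\sqrt{p_*(t)}}. \tag{10}
$$

In particular, $\int_0^\infty k^2p^{-1}\,dt\le6$.

### 2.3. The heat equation and the oscillator

**Lemma 2.** *If $\dot X+\mu pX=\dot F+G$, with $X$ scalar or vector valued, then*

$$
e^{\gamma t}|X(t)|\lesssim|X(0)|+\sup_{0\le s\le t}e^{\gamma s}|F(s)|+\int_0^te^{\gamma s}|G|\,ds .
$$

*Proof.* Let $K(s)=\exp(-\frac13\int_s^t\mu p)\le1$. Duhamel's formula for $X-F$ reads

$$
X(t)=F(t)+K(0)^3\big(X(0)-F(0)\big)+\int_0^tK^3\,(G-\mu pF)\,ds.
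$$

By (9), $e^{\gamma t}K(s)\le e^{1+\gamma s}$. Apply this to one of the three factors $K$, and use $\int_0^t\mu pK^2\,ds\le\frac32$. ∎

**Lemma 3.** *If $\beta$ solves* (5) *with an arbitrary continuous right side $S$, then*

$$
e^{\gamma t}p(t)^{-1/4}A(t)\lesssim p(0)^{-1/4}A(0)+\int_0^te^{\gamma s}p^{-3/4}|S|\,ds .
$$

*Proof.* Put $c^2=\varepsilon^{-2}-\nu\gamma$, $a=\dot p/(4p)$ and $r=a-\gamma$. By (H) and direct computation,

$$
\frac1{2\varepsilon^2}\le c^2\le\frac1{\varepsilon^2},\qquad
\gamma\le\frac12,\qquad
|a|\le\frac{|k|}{2\sqrt p}\le\frac12,\qquad
\dot a=\frac{k^2}{2p}-4a^2 .
$$

Substitute $\beta=e^{-\gamma t}p^{1/4}f$, so that

$$
\dot\beta=e^{-\gamma t}p^{1/4}(\dot f+rf),\qquad
\ddot\beta=e^{-\gamma t}p^{1/4}\big(\ddot f+2r\dot f+(\dot a+r^2)f\big).
$$

The equation becomes

$$
\ddot f+(\nu p-2\gamma-2a)\dot f+(c^2p+\nu pa+\gamma^2+V)f=e^{\gamma t}p^{-1/4}S,
$$

where $V=\frac{k^2}{2p}-7a^2+2\gamma a$ satisfies $|V|\le2|k|/\sqrt p$.

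Let $g=\dot f/\sqrt p$ and $E=c^2|f|^2+|g|^2$. Since $|r|\le1\le\sqrt p$,

$$
\sqrt E\lesssim e^{\gamma t}p^{-1/4}A\lesssim\sqrt E. \tag{11}
$$

In $\dot g=\ddot f/\sqrt p-2ag$, the last term cancels the friction $-2a$. Therefore

$$
\tfrac12\dot E=(2\gamma-\nu p)|g|^2-\frac{\nu pa+\gamma^2+V}{\sqrt p}\operatorname{Re}(f\bar g)+e^{\gamma t}p^{-3/4}\operatorname{Re}(S\bar g).
$$

The three parts of the middle term satisfy

$$
\begin{aligned}
\nu\sqrt p\,|a|\,|fg|&\le\tfrac14\nu p|g|^2+\nu a^2|f|^2,\\
\gamma^2p^{-1/2}|fg|&\le\gamma|g|^2+\tfrac14\gamma^3p^{-1}|f|^2,\\
|V|p^{-1/2}|fg|&\le2k^2p^{-1}|fg| .
\end{aligned}
$$

Using $\frac34\nu\ge\mu$, $\nu\le1$ and $|f|^2\le2\varepsilon^2E$, we obtain, with $C\lesssim1$,

$$
\tfrac12\dot E\le\Big[(3\gamma-\mu p)_++C\frac{k^2}{p}\Big]E+e^{\gamma t}p^{-3/4}|S|\sqrt E .
$$

By (9) and (10), the bracket has integral at most $3+6C$. Gronwall's inequality for $\sqrt E$ and (11) finish the proof. ∎

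### 2.4. Closing the coupling

Put $R=|k|A(0)+|q(0)|$. We claim that

$$
e^{\gamma t}A\lesssim m^{1/4}\Big(A(0)+\frac{|q(0)|}{p_*}\Big),
\qquad
e^{\gamma t}\big(|k|A+|q|\big)\lesssim m^{1/4}R. \tag{12}
$$

Let $M(t)=\sup_{0\le s\le t}e^{\gamma s}m(s)^{-1/4}A(s)$. Apply Lemma 2 to (6) with $F=k\beta$ and $G=0$. Since $m$ is nondecreasing,

$$
e^{\gamma t}|q(t)|\lesssim|q(0)|+|k|\,m(t)^{1/4}M(t). \tag{13}
$$

Now apply Lemma 3 with $S=-2kq/p$, and multiply by $p_*(t)^{1/4}$. For $s\le t$ we have $p_*(t)\le p_*(s)=p(s)/m(s)$. Thus

$$
\begin{aligned}
e^{\gamma t}m(t)^{-1/4}A(t)
&\lesssim A(0)+\int_0^t\frac{|k|}{p^{3/2}}\,m^{-1/4}e^{\gamma s}|q|\,ds\\
&\lesssim A(0)+\frac{|q(0)|}{p_*(t)}+\int_0^t\frac{k^2}{p^{3/2}}\,M\,ds,
\end{aligned}
$$

where the second line uses (13) and (10).

The last expression is nondecreasing in $t$, so it also bounds $M(t)$. Since $\int_0^\infty k^2p^{-3/2}\,ds\le6$, Gronwall's inequality gives $M\lesssim A(0)+|q(0)|/p_*$. This is the first bound in (12). The second follows from it, from (13), and from $|k|\le p_*$.

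### 2.5. The velocity

Write (7) as

$$
\dot w+\mu pw=\frac{d}{dt}(n\beta)+G,\qquad G=-\dot n\beta+\Big(\frac{2k\xi}p-e_1\Big)\frac qp. \tag{14}
$$

We have $|2k\xi/p-e_1|=1$ and $|n|\le p^{-1/2}$. Also $\dot n=(ke_1-\dot p\,n)/p$, so $|\dot n|\le3|k|/p$.

Set $N=A(0)+|w(0)|+|q(0)|/k^2$, and note that $R\le k^2N$. By (12) and (8),

$$
e^{\gamma t}|n\beta|\lesssim N,\qquad e^{\gamma t}|G|\lesssim\frac{m^{1/4}}{p}R. \tag{15}
$$

Lemma 2 and (10) now give $e^{\gamma t}|w|\lesssim N+R/k^2\lesssim N$.

Finally, $|v_j|\le|w_j|+|\xi_j|p^{-1/2}A$, and $|k|,|l|\le\sqrt{p_*}$. Hence

$$
|v_2|\le|w_2|+A,\qquad |v_j|\le|w_j|+m^{-1/2}A\quad(j=1,3). \tag{16}
$$

Since $e^{\gamma t}A\lesssim m^{1/4}N$ and $1\le m\le(1+t)^2$, we conclude that

$$
|\beta|/\varepsilon+|v_2|\lesssim(1+t)^{1/2}e^{-\gamma t}N,\qquad |v_1|+|v_3|\lesssim e^{-\gamma t}N. \tag{17}
$$

Square, integrate in $\eta$, and sum over $k\ne0$ and $l$. This proves Theorem 1. ∎

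## 3. Second derivatives

The higher-order estimates of [ZZZ] follow from the same bounds. For $j=1,2,3$ define

$$
D_j(t)=\|(\nabla\partial_jb/\varepsilon,\ \partial_j\operatorname{div}u)_{\ne}(t)\|,\qquad
W_j(t)=\|(\Delta u^j-\partial_j\operatorname{div}u)_{\ne}(t)\|,
$$

and let $\mathcal R=D_1(0)+W_2(0)$.

**Theorem 4.** *Under* (H),

$$
\begin{aligned}
e^{\gamma t}D_j(t)&\lesssim(1+t)^{3/2}\big(D_j(0)+W_2(0)\big)\qquad(j=1,3),\\
e^{\gamma t}D_2(t)&\lesssim(1+t)^{3/2}\big(D_2(0)+(1+t)\mathcal R\big),\\
e^{\gamma t}W_2(t)&\lesssim(1+t)^{1/2}\,\mathcal R,\\
e^{\gamma t}W_3(t)&\lesssim(1+t)^{2}\big(W_3(0)+\mathcal R\big),\\
e^{\gamma t}W_1(t)&\lesssim(1+t)^{2}\big(W_1(0)+D_2(0)+(1+t)\mathcal R\big).
\end{aligned}
$$

*Proof.* At one frequency, $D_j$ corresponds to $|\xi_j|\sqrt p\,A$ and $W_j$ to $p|w_j|$. The bound for $W_2$ is contained in (12).

Since $p=mp_*$, (12) also gives

$$
e^{\gamma t}|\xi_j|\sqrt p\,A\lesssim m^{3/4}\Big(|\xi_j|\sqrt{p(0)}\,A(0)+\frac{|\xi_j|}{\sqrt{p_*}}|q(0)|\Big).
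$$

For $j=1,3$, the component $\xi_j$ is constant and $|\xi_j|\le\sqrt{p_*}$. For $j=2$, use $|\zeta|\le|\eta|+|k|t$ in the first term and $|\zeta|\le(1+t)\sqrt{p_*}$ in the second. This proves the bounds for $D_j$.

The third component of (7) is $\dot w_3+\mu pw_3=2klq/p^2$. Lemma 2, (12) and (10) give

$$
e^{\gamma t}p_*|w_3|\lesssim p(0)|w_3(0)|+R. \tag{18}
$$

For $w_1$, note that on $[0,t]$ we have $m^{1/4}/p\le1/p_*(t)$ and $|\zeta|m^{1/4}/p\le1$. So for $s\le t$, (12) and (15) give

$$
e^{\gamma s}|n_1\beta|(s)\lesssim\frac{(|\eta|+|k|t)A(0)+|q(0)|}{p_*(t)},\qquad
e^{\gamma s}|G(s)|\lesssim\frac{R}{p_*(t)} .
$$

Lemma 2, applied to the first component of (14), yields

$$
e^{\gamma t}p_*|w_1|\lesssim p(0)|w_1(0)|+|\eta|A(0)+(1+t)R. \tag{19}
$$

Multiply (18) and (19) by $m\le(1+t)^2$ and use Plancherel's theorem. ∎

By (3), Theorem 4 implies

$$
\begin{aligned}
\mu^{1/2}(D_1+D_3+W_2)+\mu^{2/3}W_3&\lesssim e^{-\mu^{1/3}t/4}\,(D_1+D_3+W_2+W_3)(0),\\
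\mu^{1/2}D_2+\mu^{2/3}W_1&\lesssim e^{-\mu^{1/3}t/4}\big(\mu^{-1/3}\mathcal R+D_2(0)+W_1(0)\big).
\end{aligned}
$$

Square these and use $W_j(0)\le\|(\Delta u^j_{\rm in})_{\ne}\|+\|(\partial_j\operatorname{div}u_{\rm in})_{\ne}\|$. This gives both estimates of [ZZZ, Theorem 1.2], with better rates.

We also recover the extra derivatives in [ZZZ, Remark 1.1]. Let $H=p(0)\big(A(0)+|w(0)|\big)$, so that $R\le k^2N\lesssim H$. By (12) and (18),

$$
e^{\gamma t}p_*(A+|w_2|)\lesssim m^{1/4}H,\qquad e^{\gamma t}p_*|w_3|\lesssim H.
$$

Now use (16), (17) and $k^2+l^2\le p_*$. With $\mathcal H_\varepsilon=\|(\Delta b_{\rm in}/\varepsilon,\Delta u_{\rm in})_{\ne}\|$, we get

$$
\begin{aligned}
\|\Delta_{x,z}(b/\varepsilon,u^2)_{\ne}\|&\lesssim(1+t)^{1/2}e^{-\gamma t}\mathcal H_\varepsilon,\\
\|\partial_x^2u^1\|+\|\Delta_{x,z}u^3_{\ne}\|&\lesssim e^{-\gamma t}\mathcal H_\varepsilon .
\end{aligned}
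$$

## 4. The $x$-average

The exponential substitution also handles $k=0$. Let $\tilde u=(u^2,u^3)$ and $U=(b_0/\varepsilon,\tilde u_0)$. Write $h_{00}$ for the average of $h$ in $x$ and $z$. In this section the constants are independent of $\varepsilon$, $\lambda$ and $\mu$.

**Theorem 5.** *Assume $0<\frac43\mu\le\nu\le1$ and $\mu\nu\varepsilon^2\le1$. Then, with $p=\eta^2+l^2$,*

$$
|\hat U(t,\eta,l)|^2\le Ce^{-\mu\min\{p,1\}t}\,|\hat U_{\rm in}(\eta,l)|^2. \tag{20}
$$

*Consequently, the following estimates hold whenever their right sides are finite.*

*(a) Energy:*

$$
\sup_t\|U\|_{H^2}^2+\mu\int_0^\infty\big(\|\nabla b_0/\varepsilon\|_{H^1}^2+\|\nabla\tilde u_0\|_{H^2}^2\big)\,dt\le C\|U_{\rm in}\|_{H^2}^2 .
$$

*(b) Decay: if $\partial^\alpha$ contains a $z$-derivative, then $\|\partial^\alpha U\|^2\le Ce^{-\mu t}\|\partial^\alpha U_{\rm in}\|^2$. For $j\ge0$,*

$$
\|\partial_y^jU\|^2\le C_j(1+\mu t)^{-j-1/2}\big(\|\partial_y^jU_{\rm in}\|^2+\|(U_{\rm in})_{00}\|_{L^1}^2\big).
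$$

*(c) Lift-up:*

$$
\begin{aligned}
\|u_0^1(t)\|+\mu^{1/2}\|\nabla u_0^1\|_{L^2(0,t;L^2)}\le{}&2\|(u^1_{\rm in})_0\|+C\mu^{-1}\|U_{\rm in}-(U_{\rm in})_{00}\|\\
&+C\mu^{-1/4}t^{3/4}\|(b_{\rm in}/\varepsilon,u^2_{\rm in})_{00}\|_{L^1\cap L^2}.
\end{aligned}
$$

*Proof.* Equations (5) and (7) remain valid for $k=0$ and $p>0$, and $p$ is now constant. We have $|\hat U|^2=A^2+|w_2|^2+|w_3|^2$. By (7), $w_2$ and $w_3$ decay like $e^{-\mu pt}$.

Put $\delta=\frac\mu2\min\{p,1\}$ and $f=e^{\delta t}\beta$. Then

$$
\ddot f+(\nu p-2\delta)\dot f+\omega^2f=0,\qquad\omega^2=(\varepsilon^{-2}-\nu\delta)p+\delta^2 .
$$

Here $2\delta\le\nu p$ and $\nu\delta\le\frac12\varepsilon^{-2}$, so $\delta^2\le p/(4\varepsilon^2)$. Therefore $|\dot f|^2+\omega^2|f|^2$ is nonincreasing and is comparable to $e^{2\delta t}pA^2$. This proves (20), and the same bound for $A^2$ alone.

Integrating (20) gives $\mu p\int_0^\infty|\hat U|^2\,dt\le C(1+p)|\hat U_{\rm in}|^2$. Also, (4) gives $\frac12\frac d{dt}|\hat U|^2\le-\mu p(|v_2|^2+|v_3|^2)$. These two bounds prove (a).

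For (b), frequencies with $p\ge1$ contribute at most $Ce^{-\mu t}$ times their initial size. The remaining frequencies have $l=0$ and $|\eta|<1$. For them, bound $\hat U_{\rm in}$ by the $L^1$ norm and use

$$
\int_{-1}^1\eta^{2j}e^{-\mu\eta^2t}\,d\eta\le C_j(1+\mu t)^{-j-1/2}.
$$

For (c), the energy inequality for $\partial_tu^1_0-\mu\Delta u^1_0=-u^2_0$ bounds the left side by $2\|(u^1_{\rm in})_0\|+2\int_0^t\|u^2_0\|\,ds$. When $l=0$, we have $A^2=|\beta|^2/\varepsilon^2+|v_2|^2$. The argument for (b) thus gives

$$
\|u_0^2(s)\|\le Ce^{-\mu s/2}\|U_{\rm in}-(U_{\rm in})_{00}\|+C(1+\mu s)^{-1/4}\|(b_{\rm in}/\varepsilon,u^2_{\rm in})_{00}\|_{L^1\cap L^2}.
$$

Integration in $s$ proves (c). ∎

This recovers [ZZZ, Theorem 1.3], whose hypothesis $\nu\varepsilon\le1$ implies $\mu\nu\varepsilon^2\le1$, with two small corrections to the arXiv statement. Both are forced by the heat equation.

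- In (b), the $L^1$ norm must fall on the undifferentiated data, as it does in [ZZZ, Lemma 3.2]. To see this, take $j=1$, $b_{\rm in}=0$ and $u_{\rm in}=\chi(y/L)e_3$ with $\chi$ a Gaussian, and let $\mu t=L^2\to\infty$.
- In (c), the coefficient of $\|(u^1_{\rm in})_0\|$ must exceed $1$. To see this, take $b_{\rm in}=0$, $u_{\rm in}=\chi(y)e_1$ and $t$ small.

## References

[ADM] P. Antonelli, M. Dolce, P. Marcati, *Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid*, Ann. PDE 7 (2021); arXiv:2101.01696.

[BGM] J. Bedrossian, P. Germain, N. Masmoudi, *On the stability threshold for the 3D Couette flow in Sobolev regularity*, Ann. of Math. 185 (2017), 541–608.

[CRS] G. D. Chagelishvili, A. D. Rogava, I. N. Segal, *Hydrodynamic stability of compressible plane Couette flow*, Phys. Rev. E 50 (1994), R4283.

[GL] P. Goldreich, D. Lynden-Bell, *II. Spiral arms as sheared gravitational instabilities*, Mon. Not. R. Astron. Soc. 130 (1965), 125–158.

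[HLX] F. Huang, R. Li, L. Xu, *Nonlinear stability threshold for compressible Couette flow*, arXiv:2409.01142.

[LWXZ] R. Li, F. Wang, L. Xu, Zeren Zhang, *Nonlinear stability threshold for 3D compressible Couette flow*, arXiv:2605.07538.

[LWZ] M. Li, C. Wang, Zhifei Zhang, *Nonlinear stability of 2-D Couette flow for the compressible Navier–Stokes equations at high Reynolds number*, arXiv:2508.07291.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[ZZZ] L. Zeng, Zhifei Zhang, R. Zi, *Linear stability of the Couette flow in the 3D isentropic compressible Navier–Stokes equations*, SIAM J. Math. Anal. 54 (2022); arXiv:2105.10200. Statements and numbering refer to the arXiv version.
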